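# The persistent Laplacian as a Schur complement on manifolds, and spectral convergence of Vietoris–Rips complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mémoli, Wan and Wang proved that the up persistent Laplacian of a pair of finite simplicial complexes is a Schur complement. We extend this theorem to unbounded operators and to pairs of manifolds, where persistence becomes a Poincaré–Steklov boundary term. We then prove that their matrices, formed on Vietoris–Rips complexes of a sample and restricted to cycles, converge to this operator in the norm-resolvent sense. On a closed manifold we obtain a two-sided error bound for all eigenvalues in all degrees. In particular, the spectrum of the Vietoris–Rips Hodge Laplacian converges to the Hodge–de Rham spectrum.

## 1. Introduction

### Previous results

For finite complexes $K\subset L$, Mémoli, Wan and Wang proved that $\Delta^{K,L}_{q,\mathrm{up}}$ is a Schur complement of $\Delta^L_{q,\mathrm{up}}$, and that the nullity of $\Delta_q^{K,L}$ is the persistent Betti number $\beta_q^{K,L}$ [1, Theorems 4.6 and 2.7]. They asked for a manifold version involving Schur complements of operators and Poincaré–Steklov operators [1, §6].

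Gülen, Mémoli, Wan and Wang [2] extended both theorems to weight-preserving simplicial maps, still in finite dimensions. Wolf, Fan and Monod [3] defined persistent Laplacians for Hilbert complexes, including de Rham complexes, and studied monotonicity and stability. Schur complements of operators go back to Krein; see [4], and [5] for the unbounded case.

The following is known about continuum limits for point clouds.

- In degree $0$, graph Laplacian eigenvalues converge with explicit rates [6, 7].
- In degree $1$, [8] proves pointwise consistency, and spectral consistency for the down part. In all degrees, [9] proves convergence of Dirichlet forms on fixed test forms.
- For sampled Vietoris–Rips complexes, [10] proves *upper* bounds on eigenvalues and convergence of harmonic $1$-forms. It notes that sharper spectral results require an interpolation from cochains back to forms.
- Spectral convergence is known for a different estimator built from extrinsic geometry [11], and classically for triangulations with Whitney inner products [12].

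To my knowledge, neither the matching lower bounds for Vietoris–Rips up Laplacians in positive degree nor a continuum limit for persistent Laplacians has been proved.

### New results

For a nonnegative self-adjoint operator $B$, write $B[u]=\|B^{1/2}u\|^2$, with value $\infty$ outside the form domain.

Let $T:\mathcal H_1\to\mathcal H_0$ be a closed, densely defined operator between real Hilbert spaces. Let $\mathcal W\subset\mathcal H_0$ be a closed subspace, with orthogonal projection $P$. Let $T_{\mathcal W}$ be the restriction of $T$ to $\{c\in\operatorname{dom}T:Tc\in\mathcal W\}$, viewed as a closed operator from the closure of this set to $\mathcal W$.

**Theorem 1.** Put $A=TT^*$ and $S=T_{\mathcal W}T_{\mathcal W}^*$. Then $S$ is the Schur complement of $A$ onto $\mathcal W$: it is the largest nonnegative self-adjoint $B$ on $\mathcal W$ with $B[Pv]\le A[v]$ for all $v$. Its form is the lower semicontinuous envelope of
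$$S_0[u]=\inf\{A[v]:Pv=u\}.$$

In finite dimensions $S_0$ is the form of $A_{11}-A_{12}A_{22}^\dagger A_{21}$. Taking $T=\partial^L_{q+1}$ and $\mathcal W=C_q(K)$ then recovers [1, Theorem 4.6].

Let $M$ be a closed Riemannian $n$-manifold. A *domain* is a nonempty open set $U\subset M$ with smooth, possibly empty, boundary. Let $C_p(U)$ be the space of $L^2$ $p$-forms on $U$, extended by zero. Let $\mathcal D^p(U)$ consist of those whose exterior derivative in $U$ is $L^2$, and let $\partial^U$ be the adjoint of $d$ on this domain.

For domains $K\subset L$ we copy the definition in [1], in the spirit of [3]. With $T=\partial^L_{q+1}$ and $\mathcal W=C_q(K)$, set
$$\Delta^{K,L}_{q,\mathrm{up}}=T_{\mathcal W}T_{\mathcal W}^*,\qquad \Delta_q^{K,L}=\Delta^{K,L}_{q,\mathrm{up}}+(\partial_q^K)^*\partial_q^K\quad\text{(form sum)}.$$

**Theorem 2.** The operator $\Delta^{K,L}_{q,\mathrm{up}}$ is the Schur complement of $\Delta^L_{q,\mathrm{up}}$. Its form domain is $\mathcal D^q(K)$, and
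$$\Delta^{K,L}_{q,\mathrm{up}}[u]=\int_K|du|^2+\mathcal N[u],\qquad \mathcal N[u]=\inf\Big\{\int_{L\setminus K}|dv|^2: v\in\mathcal D^q(L),\ v|_K=u\Big\}.$$
The Poincaré–Steklov form $\mathcal N[u]$ depends only on the tangential trace of $u$ on $\partial K$. The operator $\Delta_q^{K,L}$ has compact resolvent and nullity $\beta_q^{K,L}$.

For $q=0$ and $\overline K\subset L$, the term $\mathcal N$ is the Dirichlet-to-Neumann form of $L\setminus K$. Theorem 2 answers the question of [1] for this $L^2$ operator. I make no claim about the differently constructed operator of [13].

In both the simplicial and the smooth setting, $\Delta_q^{K,L}$ splits along the cycle space $Z_q(K)=\ker\partial^K_q$ and its orthogonal complement. On the complement it does not depend on $L$. On $Z_q(K)$ it equals the Schur complement. For domains, denote this part by $S$ and its eigenvalues by $\lambda_1\le\lambda_2\le\cdots$.

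Now let $M\subset\mathbb R^D$ be a closed connected smooth submanifold of dimension $n\ge1$ and volume $1$. Call a set $X\subset M$ of $N$ points *$\varepsilon$-uniform* if $M$ has a measurable partition into sets $V_x\subset B(x,\varepsilon)$, $x\in X$, of volume $1/N$. Balls are closed and Euclidean. Let $\mathrm{VR}_r$ denote the complex of subsets of diameter at most $r$.

Fix $\alpha\ge1$, let $0<s\le t\le\alpha s$, and put
$$\gamma=s+\varepsilon/s,\qquad \hat K=\mathrm{VR}_s(X\cap K),\qquad \hat L=\mathrm{VR}_t(X\cap L).$$
Write $\xi(v_0,\dots,v_p)=\frac1{p!}(v_1-v_0)\wedge\dots\wedge(v_p-v_0)$. Define $a_0=a_{n+1}=1$ and, for $1\le p\le n$,
$$a_p=\frac1{(p+1)!\binom np}\int_{\substack{v_1,\dots,v_p\in\mathbb R^n\\ \operatorname{diam}\{0,v_1,\dots,v_p\}\le1}}|\xi(0,v_1,\dots,v_p)|^2\,dv.$$
Set $w_p(r)=(a_pN^{p+1}r^{p(n+2)})^{-1}$, and rescale the *unweighted* persistent Laplacian of [1]:
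$$\hat S=\frac{w_{q+1}(t)}{w_q(s)}\,\Delta_q^{\hat K,\hat L}\Big|_{Z_q(\hat K)}.$$
Its eigenvalues are $\hat\lambda_1\le\hat\lambda_2\le\cdots$. Finite lists of eigenvalues are padded with $\infty$.

**Theorem 3.**

**(a)** Let $K=L=M$ and $0\le q\le n$, so that $S$ is the Hodge Laplacian on coclosed $q$-forms. There are $C,\gamma_0>0$, depending only on $M$ and $\alpha$, such that for $\gamma\le\gamma_0$ the nullity of $\hat S$ is $b_q(M)$ and
$$\big|\hat\lambda_k^{-1/2}-\lambda_k^{-1/2}\big|\le C\,(s+\varepsilon/s)\qquad\text{for every }k>b_q(M).$$

**(b)** Let $K,L$ be domains with $\overline K\subset L$, and let $0\le q<n$. Along any sequence with $\gamma\to0$, we have $\hat\lambda_k\to\lambda_k$ for every $k$, the nullity of $\hat S$ is eventually $\beta_q^{K,L}$, and
$$\big\|\Psi(1+\hat S)^{-1}\Psi^*-(1+S)^{-1}\big\|\to0.$$
Here $\Psi$ is the explicit map from chains to forms defined in §4, and the resolvents are extended by zero on the complements of the cycle spaces.

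**Corollary 4.** Give each $p$-simplex of $\mathrm{VR}_s(X)$ the weight $w_p(s)$. Then the conclusion of (a) holds for the full $q$-th combinatorial Laplacian and the full Hodge Laplacian of $M$, for $0\le q\le n$.

For $n\ge3$, an independent uniform sample is almost surely eventually $\varepsilon$-uniform with $\varepsilon=O((\log N/N)^{1/n})$. For $n=2$ the same holds with $\varepsilon=O((\log N)^{3/4}N^{-1/2})$ [7, Theorem 2]. Thus, for $n\ge3$, convergence holds whenever $(\log N/N)^{1/n}\ll s\ll1$. The lower limit is the order of the connectivity threshold.

Theorems 1 and 2 have short proofs, and the main work is Theorem 3. Its difficulty is that most Vietoris–Rips cycles do not resemble any differential form and might produce spurious small eigenvalues. Lemmas 5 and 6 exclude this.

## 2. Schur complements and fillings

**Proof of Theorem 1.** Put $\operatorname{fill}_T(z)=\inf\{\|c\|:Tc=z\}\in[0,\infty]$. For a function $F$, put $F^\circ(z)=\sup_v(2\langle v,z\rangle-F[v])$.

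Since $A[v]=\|T^*v\|^2$, scaling $v$ shows that $A^\circ(z)\le r^2$ if and only if $|\langle v,z\rangle|\le r\|T^*v\|$ on $\operatorname{dom}T^*$. By the Riesz theorem, this holds if and only if some $c$ with $\|c\|\le r$ satisfies $\langle v,z\rangle=\langle T^*v,c\rangle$ for all such $v$. As $T^{**}=T$, this says $Tc=z$. Hence $A^\circ=\operatorname{fill}_T^2$.

The same argument applies to $T_{\mathcal W}$. For $z\in\mathcal W$ we obtain
$$S_0^\circ(z)=A^\circ(z)=\operatorname{fill}_T(z)^2=\operatorname{fill}_{T_{\mathcal W}}(z)^2=S^\circ(z).\tag{1}$$
Both $S_0$ and $S[\cdot]$ are nonnegative, proper and convex, and $S[\cdot]$ is lower semicontinuous. By the Fenchel–Moreau theorem, $S[\cdot]=S_0^{\circ\circ}$ is the lower semicontinuous envelope of $S_0$.

Finally, the condition on $B$ says $B[\cdot]\le S_0$. Since $B[\cdot]$ is lower semicontinuous, this is equivalent to $B\le S$. ∎

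The envelope is needed in general. If $Tc=((jc_j)_j,c)\in\ell^2\oplus\ell^2$ and $\mathcal W=\ell^2\oplus0$, then $S=0$, while $S_0[u]=\infty$ unless $(ju_j)_j\in\ell^2$.

We use three standard facts about domains; see [14, 15].

- **(F1)** There is a bounded extension operator $\mathcal D^p(U)\to\mathcal D^p(M)$, given by reflection in a collar and a cutoff. Consequently $\partial^U$ is the restriction of $\partial=\partial^M$ to forms vanishing outside $U$.
- **(F2)** The space $\mathcal D^p(U)\cap\operatorname{dom}\partial^U$ embeds compactly in $L^2$, and $\partial^U$ has closed range. The complex $(C_\bullet(U),\partial^U)$ computes real homology, compatibly with inclusions.
- **(F3)** On $M$, $\|\eta\|_{H^1}\le C(\|\eta\|+\|d\eta\|+\|\partial\eta\|)$.

**Proof of Theorem 2.** Here $S_0[u]=\int_K|du|^2+\mathcal N[u]$. By (F1), it is finite exactly on $\mathcal D^q(K)$, where
$$\|du\|^2\le S_0[u]\le C(\|u\|^2+\|du\|^2).$$
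It is a quadratic form, being the squared distance from the differential of the extension of $u$ to the subspace $\{dv:v\in\mathcal D^q(L),\ v|_K=0\}$. The displayed inequalities show that it is closed, hence lower semicontinuous. Theorem 1 now gives the formula.

If $u-u'$ has zero tangential trace, its zero extension lies in $\mathcal D^q(L)$. Hence $\mathcal N[u]=\mathcal N[u']$.

Compactness of the resolvent follows from (F2). The kernel of $\Delta_q^{K,L}$ is the orthogonal complement, in $Z_q(K)$, of the closed subspace $Z_q(K)\cap\operatorname{ran}\partial^L$. By (F2), its dimension is $\beta_q^{K,L}$. ∎

Let $e_j$ be an orthonormal eigenbasis of $S$ on $Z_q(K)$. By (1), $\operatorname{fill}(z)^2=\sum_j\lambda_j^{-1}\langle z,e_j\rangle^2$, with $1/0=\infty$ and $\infty\cdot0=0$. Therefore
$$\lambda_k^{-1/2}=\min_{\operatorname{codim}\mathcal E<k}\ \sup_{0\ne z\in\mathcal E}\frac{\operatorname{fill}(z)}{\|z\|},\tag{2}$$
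where $\mathcal E$ ranges over closed subspaces of $Z_q(K)$, fillings are taken in $L$, and $\sup\emptyset=0$. For a cycle $z$ we also have
$$\langle(1+S)^{-1}z,z\rangle=\min\{\|c\|^2+\|y\|^2: z=\partial c+y,\ c\in C_{q+1}(L),\ y\in C_q(K)\}.\tag{3}$$
The minimizer is $y=(1+S)^{-1}z$, $c=T_{\mathcal W}^*y$.

## 3. Contracting a Vietoris–Rips complex locally

From now on $\gamma$ is sufficiently small, $r\in\{s,t\}$, $X_r=\mathrm{VR}_r(X)$, and $m=Ns^n$. Only degrees at most $n+1$ occur. Implied constants in §§3–5 depend only on $M$ and $\alpha$, and on $b$ where it appears.

For fixed $b>0$, each ball $B(a,bs)$ with $a\in M$ contains $\asymp m$ points of $X$. Indeed, their cells cover $M\cap B(a,bs-\varepsilon)$ and lie in $B(a,bs+\varepsilon)$. In particular, $O(m^{p+1})$ $p$-simplices lie within distance $O(s)$ of any point.

For a $p$-chain $c=\sum c_\sigma\sigma$, put
$$\|c\|_r^2=w_p(r)^{-1}\sum_\sigma c_\sigma^2,\qquad\text{where }\ w_p(r)^{-1}\asymp m^{p+1}s^{2p-n}.\tag{4}$$
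The scaling of $\hat S$ is chosen so that (2) and (3) hold for it, with $\|\cdot\|_s$ in degree $q$ and $\|\cdot\|_t$ in degree $q+1$.

Call a matrix $(T_{\tau\sigma})$ from $p$-chains to $p'$-chains *admissible* if $T_{\tau\sigma}=0$ unless $\tau$ is within $O(s)$ of $\sigma$, and
$$\sum_\tau|T_{\tau\sigma}|=O(1),\qquad\sum_\sigma|T_{\tau\sigma}|=O(m^{p-p'}).$$
The boundary map is admissible. So are sums and compositions of boundedly many admissible maps. By the Schur test and (4), an admissible map satisfies
$$\|Tc\|_r=O(s^{p'-p})\|c\|_r.\tag{5}$$

The next lemma combines the crushing argument of Hausmann and Latschev [16, 17] with averaging over random cones, as used in [18].

**Lemma 5.** Fix $b\ge1$. For $a\in M$, let $Y_a=\mathrm{VR}_r(X\cap B(a,br))$. For $p\le n$ there is an admissible map $h_a:C_p(Y_a)\to C_{p+1}(Y_a)$ with $\partial h_az=z$ for every reduced $p$-cycle $z$. The constants are uniform in $a$.

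*Proof.* Take $a=0$. Put $\theta=1/(4b^2)$, $\delta=\theta r/4$ and $Y(R)=\mathrm{VR}_r(X\cap B(0,R))$. For $r/2\le R\le br$, we deform $Y(R)$ into $Y(R-\delta)$.

Call a vertex $x$ *outer* if $R-\delta<|x|\le R$. For such $x$, put $x'=(1-\theta)x$ and $A_x=X\cap B(x',\delta)$. The point $x'$ lies on a chord of $M$ of length $O(s)$, so it is within $O(s^2)$ of $M$. Thus $|A_x|\asymp m$.

If $y$ is a vertex of $Y(R)$ with $|x-y|\le r$, then
$$\begin{aligned}|x'-y|^2&=(1-\theta)|x-y|^2+\theta(|y|^2-|x|^2)+\theta^2|x|^2\\&\le(1-\theta)r^2+2\theta br\delta+\theta^2b^2r^2\le(1-\theta/2)r^2\le(r-\delta)^2.\end{aligned}$$

Choose $g(x)\in A_x$ uniformly and independently for outer $x$, and let $g$ fix the other vertices. For $x,y$ as above, $|g(x)-y|\le r$. If $y$ is also outer, then $|g(x)-g(y)|\le(1-\theta)r+2\delta\le r$. Moreover, $|g(x)|\le(1-\theta)R+\delta\le R-\delta$.

Hence $g:Y(R)\to Y(R-\delta)$ is simplicial, and $\sigma\cup g(\sigma)$ is a simplex of $Y(R)$ for every simplex $\sigma$. Fix an order on $X$. For $x_0<\dots<x_p$, define
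$$P_g[x_0,\dots,x_p]=\sum_i(-1)^i[x_0,\dots,x_i,g(x_i),\dots,g(x_p)],$$
where symbols with repeated vertices are zero. The prism identity $\partial P_g+P_g\partial=g_\#-1$ passes to the expectations $\bar g=\mathbb Eg_\#$ and $\bar P=\mathbb EP_g$.

We claim that $\bar g$ and $\bar P$ are admissible. Only the bound on $\sum_\sigma$ needs proof. The probabilities $\mathsf p_{xy}=\Pr(g(x)=y)$ satisfy $\sum_x\mathsf p_{xy}=O(1)$, and $\mathsf p_{xy}=O(1/m)$ for $x\ne y$. Fix a target simplex and one of the boundedly many orderings $y_0,y_1,\dots$ of its vertices. By independence, the total contribution of all sources to $\bar g$ is at most
$$\prod_j\sum_x\mathsf p_{xy_j}=O(1).$$
Their total contribution to the $i$-th term of $\bar P$ is at most
$$\mathsf p_{y_iy_{i+1}}\prod_{j>i+1}\sum_x\mathsf p_{xy_j}=O(1/m).$$
This proves the claim.

A reduced cycle satisfies $z=\bar gz-\partial\bar Pz$, and $\bar gz$ is a reduced cycle of $Y(R-\delta)$. Starting from $R=br$, we reach $r/4\le R<r/2$ after $O(b^3)$ steps. Then $Y(R)$ is a full simplex on $\asymp m$ vertices. The average of the cone operators $c\mapsto[y,c]$ over its vertices $y$ is admissible and fills every reduced cycle. Combining these boundedly many maps gives $h_a$. ∎

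## 4. Chain maps between simplices and forms

Fix a smooth radial probability density $\rho$ on $\mathbb R^D$, supported in $B(0,1/2)$ and positive near $0$. Put $\rho_s=s^{-D}\rho(\cdot/s)$. Let $\pi$ be the nearest-point projection onto $M$. We regard $p$-forms on $M$ as functions with values in $\Lambda^p\mathbb R^D$.

**From chains to forms.** For an oriented $p$-simplex $\sigma$ of $X_t$, define $\Psi\sigma$ by
$$\langle\Psi\sigma,\omega\rangle=\int_\sigma\rho_s*\pi^*\omega,$$
where the integral is over the affine simplex in $\mathbb R^D$. Stokes' theorem gives $\partial\Psi=\Psi\partial$.

Let $k_\sigma(z)$ be the average of $\rho_s(x-z)$ over $x\in\sigma$, uniform in barycentric coordinates. It is a probability density in $z$. If $J$ is the Jacobian of tubular coordinates, then
$$\Psi\sigma(y)=\int_{u\perp T_yM}k_\sigma(y+u)\,J(y,u)\,(\Lambda^pd\pi_{y+u})\,\xi(\sigma)\,du.\tag{6}$$
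So $\Psi\sigma$ is supported within $O(s)$ of $\sigma$, and $|\Psi\sigma|=O(s^{p-n})$.

**From forms to chains.** The functions $\phi_x=\rho_s(\cdot-x)/\sum_{y\in X}\rho_s(\cdot-y)$ form a partition of unity on $M$, with $|\phi_x|+s|d\phi_x|=O(1/m)$. Consider the Whitney forms
$$W_{[x_0,\dots,x_p]}=p!\sum_i(-1)^i\phi_{x_i}\,d\phi_{x_0}\wedge\dots\wedge\widehat{d\phi_{x_i}}\wedge\dots\wedge d\phi_{x_p}.$$
The form $W_\sigma$ is supported in $\bigcap_iB(x_i,s/2)$, so it vanishes unless $\sigma\in X_s$. Also $|W_\sigma|=O(m^{-p-1}s^{-p})$. Define
$$\Phi\eta=\sum_\sigma\langle\eta,W_\sigma\rangle\,\sigma.$$
The identity $\sum_y\phi_y=1$ gives $dW_\sigma=\sum_yW_{[y,\sigma]}$. Hence $\partial\Phi=\Phi\partial$ on $\operatorname{dom}\partial$.

The supports of the forms $\Psi\sigma$ and $W_\sigma$ have volume $O(s^n)$ and overlap $O(m^{p+1})$ times. Cauchy–Schwarz and (4) therefore give
$$\|\Psi c\|=O(\|c\|_r),\qquad\|\Phi\eta\|_r=O(\|\eta\|).$$

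**Lemma 6.** There are admissible maps $H_r:C_p(X_r)\to C_{p+1}(X_r)$, for $p\le n$, such that
$$1-\Phi\Psi=\partial H_r+H_r\partial.$$
In particular, $\|H_r\|=O(s)$.

*Proof.* The entries $\langle\Psi\sigma,W_\tau\rangle$ of $\Phi\Psi$ are $O(m^{-p-1})$ and vanish unless $\tau$ is within $O(s)$ of $\sigma$. So $\Phi\Psi$ is admissible. In degree $0$ it preserves the sum of coefficients, since $\langle\Psi[x],1\rangle=1$.

Start with $H_r=0$ in degree $-1$, and suppose $H_r$ is constructed below degree $p$. In degree $p$, the map $T=1-\Phi\Psi-H_r\partial$ is admissible. By the inductive identity, its values are reduced cycles.

Choose a maximal $s$-separated subset of $M$. Assign to each simplex $\sigma$ a point $a(\sigma)$ of this set within $s$ of one of its vertices. For a sufficiently large constant $b$, the cycle $T\sigma$ lies in $Y_{a(\sigma)}$. Put $H_r\sigma=h_{a(\sigma)}T\sigma$, so that $\partial H_r=T$.

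Each target simplex belongs to only $O(1)$ of the complexes $Y_a$ used, so $H_r$ is admissible. The norm bound is (5). ∎

## 5. Sharp norms

The map $\Phi$ is bounded, but it need not be nearly isometric. We correct it using the adjoint $Q_r$ of $\Psi$ on $(C_p(X_r),\|\cdot\|_r)$:
$$Q_r\eta=w_p(r)\sum_{\sigma\in X_r}\langle\eta,\Psi\sigma\rangle\,\sigma.$$
In Theorem 3(b), $\Psi^*$ means $Q_s$. Consistency estimates related to the next lemma appear in [9, 10].

**Lemma 7.** For every $p$-form $\eta\in H^1$, with $p\le n$,
$$\|\Psi Q_r\eta-\eta\|+s\|\partial Q_r\eta\|_r=O(\gamma)\|\eta\|_{H^1}.$$

*Proof.* Fix $y\in M$ and identify $T_yM$ with $\mathbb R^n$. Let $\bar x$ be the orthogonal projection of $x-y$ to $T_yM$, and write $\bar\sigma=(\bar x_0,\dots,\bar x_p)$. Only vertices in $B(y,4r)$ will occur.

*Step 1: flattening.* On the support of $k_\sigma$, we have $J=1+O(s)$, and $d\pi$ differs by $O(s)$ from the projection to $T_yM$. Thus (6) gives
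$$\Psi\sigma(y)=\bar k(\bar\sigma)\xi(\bar\sigma)+O(s^{p-n+1}),\qquad\int_M\Psi\sigma=\xi(\bar\sigma)+O(s^{p+1}).\tag{7}$$
Here $\bar k(v)$ is the average, over the simplex with vertices $v$, of the marginal of $\rho_s$ on $\mathbb R^n$. The second integral is $\Lambda^p\mathbb R^D$-valued.

For a large constant $C$, put
$$\chi(y)=\gamma|\eta(y)|+s^{-n}\int_{M\cap B(y,Cs)}|\eta(y')-\eta(y)|\,dy'.$$
The $H^1$ translation estimate, applied in charts, gives $\|\chi\|=O(\gamma)\|\eta\|_{H^1}$. By (7) and the bound $|\Psi\sigma|=O(s^{p-n})$,
$$\langle\eta,\Psi\sigma\rangle=\eta(y)\cdot\xi(\bar\sigma)+O(s^p\chi(y)).\tag{8}$$

*Step 2: replacing sums by integrals.* Let $F$ be a function of $j$ points of $\mathbb R^n$, with $|F|+s|\nabla F|\le F_0$ near $0$. Sum it over $j$ projected sample points, subject to constraints $|x_i-x_l|\le r$, each involving a summed point. We claim that the sum equals $N^j$ times the corresponding constrained Euclidean integral, up to $O(\gamma F_0m^j)$. In both uses below, the constrained integrand is supported where all variables lie in $B(0,3r)$.

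The projections of the cells $V_x$ are disjoint and cover this ball. Each has volume $(1+O(s^2))/N$ and lies within $\varepsilon$ of $\bar x$. Replacing one term by $N^j$ times the integral over its product of cells therefore costs $O(\gamma F_0)$, and there are $O(m^j)$ terms.

Also $|x_i-x_l|=|\bar x_i-\bar x_l|+O(s^3)$. So the discrete and Euclidean constraints disagree only where some distance is within $O(\varepsilon+s^3)$ of $r$. That set has volume $O(\gamma s^{nj})$. The claim follows.

*Step 3: the first estimate.* Tuples with a repeated vertex have $\xi=0$. Hence (4), (7), (8) and Step 2 give
$$\Psi Q_r\eta(y)=\frac{w_p(r)N^{p+1}}{(p+1)!}\int_{\operatorname{diam}\{v_0,\dots,v_p\}\le r}(\eta(y)\cdot\xi(v))\,\xi(v)\,\bar k(v)\,dv+O(\chi(y)).$$
Integrate first over $v_0$, with the differences $v_i-v_0$ fixed. The factor $\bar k$ integrates to $1$.

What remains is a linear map on $\Lambda^p\mathbb R^n$ applied to $\eta(y)$. It commutes with coordinate reflections and permutations, so it is scalar. By the definition of $a_p$, its trace is $\binom np$, so it is the identity. Thus $|\Psi Q_r\eta-\eta|=O(\chi)$.

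*Step 4: the second estimate.* This is trivial for $p=0$. For $p\ge1$, let $\tau=[x_1,\dots,x_p]\in X_r$ and take $y\in M\cap B(x_1,s)$. By (8) and Step 2, the coefficient of $\tau$ in $\partial Q_r\eta$ is
$$w_p(r)N\int_\Omega\eta(y)\cdot\xi(v,\bar x_1,\dots,\bar x_p)\,dv+O\big(w_p(r)\,ms^p\chi(y)\big),$$
where $\Omega=\bigcap_iB(\bar x_i,r)\subset\mathbb R^n$. Orthogonal reflection through the affine hull of $\bar x_1,\dots,\bar x_p$ preserves $\Omega$ and reverses the sign of $\xi$. So the integral is zero.

Square the remaining bound, average over $y$, and sum over $\tau$. Each $y$ occurs for $O(m^p)$ simplices $\tau$. By (4),
$$\|\partial Q_r\eta\|_r^2=O\Big(\frac{w_p(r)^2}{w_{p-1}(r)}\,m^{p+2}s^{2p-n}\Big)\|\chi\|^2=O(s^{-2})\|\chi\|^2.\qquad∎$$

Define
$$E_r=\Phi+\partial H_rQ_r.$$
By (5), this map is uniformly bounded. It moves supports by $O(s)$ and satisfies $\partial E_r=\Phi\partial$, so it takes cycles to cycles. By Lemma 6,
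$$E_r-Q_r=\Phi(1-\Psi Q_r)-H_r\partial Q_r.$$
Lemma 7 now yields
$$\|(E_r-Q_r)\eta\|_r+\|\Psi Q_r\eta-\eta\|+\|\Psi E_r\eta-\eta\|\le C\gamma\|\eta\|_{H^1}.\tag{9}$$
Since $\|Q_r\eta\|_r^2=\langle\Psi Q_r\eta,\eta\rangle$, we also have
$$\|Q_r\eta\|_r,\ \|E_r\eta\|_r\le\|\eta\|+C\gamma\|\eta\|_{H^1}.\tag{10}$$
By density and uniform boundedness, the left side of (9) tends to $0$ as $\gamma\to0$, uniformly on compact subsets of $L^2$.

Finally, let $z$ be a $q$-cycle of $X_s$, and suppose $\Psi z=\partial c$ for a form $c$. Then $\partial E_tc=\Phi\Psi z$, so Lemma 6 gives
$$z=\partial(E_tc+H_tz),\qquad\|H_tz\|_t\le Cs\|z\|_s.\tag{11}$$

## 6. Proof of Theorem 3

### Part (a)

Write $b_q=b_q(M)$.

*Lower bound on $\hat\lambda_k$.* For $k>b_q$, define
$$G=\sum_{j\ge k}\lambda_j^{-1}\langle\cdot,e_j\rangle\,de_j.$$
The sum is empty if $q=n$. We have $\|G\|=\lambda_k^{-1/2}$, and $\partial Gu=u$ for every cycle $u$ orthogonal to all $e_j$ with $j<k$.

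Both $dG$ and $\partial G^*$ vanish, and both $\partial G$ and $dG^*$ are orthogonal projections. By (F3), $G$ and $G^*$ are bounded from $L^2$ to $H^1$, uniformly in $k$. Hence (10) gives
$$\|G\Psi\|=\|Q_sG^*\|\le\lambda_k^{-1/2}+C\gamma.$$

The cycles $z$ of $X_s$ with $\Psi z\perp e_j$ for $j<k$ form a subspace of codimension less than $k$. For these cycles, (11) and (10) give
$$\operatorname{fill}(z)\le\|E_tG\Psi z\|_t+Cs\|z\|_s\le(\lambda_k^{-1/2}+C\gamma)\|z\|_s.$$
By (2), $\hat\lambda_k^{-1/2}\le\lambda_k^{-1/2}+C\gamma$. In particular, the nullity of $\hat S$ is at most $b_q$.

*Upper bound on $\hat\lambda_k$.* Let $k\ge1$. We may assume $\lambda_k<\infty$. Let $\mathcal E\subset Z_q(X_s)$ have codimension less than $k$. Choose a unit form $u\in\operatorname{span}(e_1,\dots,e_k)$ with $z=E_su\in\mathcal E$.

Put $\zeta=C\gamma(1+\sqrt{\lambda_k})$, with $C$ large. Then (F3), (9) and (10) give
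$$\|z\|_s\le1+\zeta,\qquad\langle\Psi z,u\rangle\ge1-\zeta,\qquad\|Q_tdu\|_t\le(1+\zeta)\sqrt{\lambda_k}.$$
Suppose $\zeta<1$, so that $z\ne0$. Every filling $c$ of $z$ in $X_t$ satisfies
$$1-\zeta\le\langle\Psi\partial c,u\rangle=\langle c,Q_tdu\rangle_t\le(1+\zeta)\sqrt{\lambda_k}\,\|c\|_t.$$

For $k\le b_q$ we have $\zeta=C\gamma<1$ and $\lambda_k=0$. No filling exists, so $\hat\lambda_k=0$. For $k>b_q$, (2) gives
$$\hat\lambda_k^{-1/2}\ge\frac{1-\zeta}{(1+\zeta)^2}\lambda_k^{-1/2}\ge(1-3\zeta)\lambda_k^{-1/2}.$$
The resulting inequality holds trivially if $\zeta\ge1$. Since $\zeta\lambda_k^{-1/2}\le C\gamma(1+\lambda_{b_q+1}^{-1/2})$, part (a) follows. ∎

**Proof of Corollary 4.** Take $t=s$. In both settings, the kernel of the full Laplacian lies in the cycle space. Its positive spectrum is the union of the positive spectra on cycles in degrees $q$ and $q-1$. Apply (a) in these degrees. Sorting the merged lists of inverse square roots does not increase their sup distance. ∎

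### Part (b)

Write $\beta=\beta_q^{K,L}$. Choose a smooth vector field pointing out of $K$ along $\partial K$ and into $L$ along $\partial L$. Let $K_\vartheta,L_\vartheta$ be the images of $K,L$ under its flow at time $\vartheta$. For small $\vartheta>0$,
$$\overline{K_{-\vartheta}}\subset K,\qquad\overline K\subset K_\vartheta,\qquad\overline{L_\vartheta}\subset L,\qquad\overline L\subset L_{-\vartheta}.$$
Push-forward by the flow, the adjoint of pull-back, commutes with $\partial$ and changes norms by a factor $1+O(\vartheta)$. By (2), the eigenvalues $\lambda_j'$ of the pair $(K_\vartheta,L_\vartheta)$ satisfy $\lambda_j'=(1+O(\vartheta))\lambda_j$.

*Step 1: $\liminf\hat\lambda_k\ge\lambda_k$.* We may assume $k>\beta$. For the pair $(K_\vartheta,L_\vartheta)$, let $e_j'$ be an orthonormal eigenbasis on cycles, and put $c_j=T_{\mathcal W}^*e_j'/\lambda_j'$ for $j\ge k$. These forms are mutually orthogonal, lie in $C_{q+1}(L_\vartheta)$, and satisfy $\partial c_j=e_j'$ and $\|c_j\|^2=1/\lambda_j'$. So $G=\sum_{j\ge k}\langle\cdot,e_j'\rangle c_j$ is compact, with norm $(\lambda_k')^{-1/2}$.

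By compactness and the remark following (10),
$$\|(E_t-Q_t)G\|\to0,\qquad\|(\Psi Q_t-1)G\|\to0,\qquad\|G\Psi\|^2=\|G\Psi Q_sG^*\|\to\|G\|^2.$$
Hence $\limsup\|E_tG\Psi\|\le\|G\|$.

For small $s$, the map $\Psi$ sends $Z_q(\hat K)$ into $Z_q(K_\vartheta)$. If $z\in Z_q(\hat K)$ and $\Psi z\perp e_j'$ for $j<k$, then $E_tG\Psi z+H_tz$ fills $z$, by (11). This chain is supported within $O(s)$ of $L_\vartheta$, so it lies in $\hat L$. Now (2) gives $\liminf\hat\lambda_k\ge\lambda_k'$. Let $\vartheta\to0$.

*Step 2: the nullity.* By Step 1, it is eventually at most $\beta$. Let $V$ be the $\beta$-dimensional kernel for the pair $(K_{-\vartheta},L_{-\vartheta})$. Its unit sphere has positive distance from the closed space of boundaries of $L_{-\vartheta}$.

Eventually, $E_s$ maps $V$ into $Z_q(\hat K)$, and $\Psi$ maps boundaries of $\hat L$ to boundaries of $L_{-\vartheta}$. Since $\Psi E_s\to1$ uniformly on that sphere, eventually no $E_su$ with $0\ne u\in V$ bounds in $\hat L$. Thus the nullity is at least $\beta$.

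*Step 3: a resolvent inequality.* Put $\mathcal R=(1+S)^{-1}$ and $\hat{\mathcal R}=(1+\hat S)^{-1}$, extended by zero. We claim that
$$\liminf\langle\hat{\mathcal R}Q_su,Q_su\rangle_s\ge\langle\mathcal Ru,u\rangle\qquad(u\in Z_q(K)).\tag{12}$$
Cycles with compact support in $K$ are dense in $Z_q(K)$, as the backward flow shows. We may therefore assume that $u$ has compact support. We may also replace $Q_su$ by $E_su$, which eventually lies in $Z_q(\hat K)$.

By (3), we can write $E_su=\partial\hat c+\hat y$, with $\hat c$ in $\hat L$, $\hat y$ in $\hat K$, and
$$\|\hat c\|_t^2+\|\hat y\|_s^2=\langle\hat{\mathcal R}E_su,E_su\rangle_s.$$
Pass to a subsequence realizing the lower limit, along which $\Psi\hat c\rightharpoonup c$ and $\Psi\hat y\rightharpoonup y$. The limits are supported in $\overline L$ and $\overline K$ respectively, and $u=\partial c+y$. Moreover,
$$\|c\|^2=\lim\langle\hat c,Q_tc\rangle_t\le\|c\|\liminf\|\hat c\|_t,$$
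and likewise for $y$. Applying (3) to $u$ proves (12).

*Step 4: conclusion.* Put $\mu_j=(1+\lambda_j)^{-1}$ and $\hat\mu_j=(1+\hat\lambda_j)^{-1}$. Let $\Pi_k$ and $\hat\Pi_k$ project onto the first $k$ eigenvectors of $S$ and $\hat S$.

The vectors $Q_se_1,\dots,Q_se_k$ are asymptotically orthonormal. Let $F$ project onto their span. Using (12), and then expanding the trace in an eigenbasis of $\hat{\mathcal R}$, we get
$$\sum_{j\le k}\mu_j-o(1)\le\operatorname{tr}(\hat{\mathcal R}F)\le\sum_{j\le k}\hat\mu_j-(\hat\mu_k-\hat\mu_{k+1})\operatorname{tr}\big((1-\hat\Pi_k)F\big).$$
Step 1 says that $\limsup\hat\mu_j\le\mu_j$. Therefore $\hat\mu_j\to\mu_j$, and so $\hat\lambda_j\to\lambda_j$, for every $j$.

If $\mu_k>\mu_{k+1}$, the same inequality gives $\|\hat\Pi_k-F\|\to0$. Since $\Psi Q_se_j\to e_j$, it follows that $\Psi\hat\Pi_k\Psi^*\to\Pi_k$ in norm.

Finally, $\hat{\mathcal R}=\sum_j(\hat\mu_j-\hat\mu_{j+1})\hat\Pi_j$, and likewise for $\mathcal R$. After conjugation by $\Psi$, each term converges; those with $\mu_j=\mu_{j+1}$ tend to zero. The tail $j>k$ has norm $O(\hat\mu_{k+1})$, and $\mu_{k+1}\to0$ as $k\to\infty$. Hence $\|\Psi\hat{\mathcal R}\Psi^*-\mathcal R\|\to0$. ∎

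**Remark (sharpness).** For $q<n$, the term $s$ in (a) cannot be replaced by $o(s)$ uniformly in $k$. By (5), $\|\hat S\|=O(s^{-2})$, so every $\hat\lambda_k^{-1/2}$ is either $0$ or at least $cs$ for some $c>0$. By Weyl's law, for small $s$ some $\lambda_k^{-1/2}$ lies in $[cs/3,2cs/3]$.
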